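# Three-dimensional grid intersection graphs can be as far from stabbable as possible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaplick, Felsner, Hoffmann and Wiechert determined the inclusions among the standard subclasses of grid intersection graphs, with one exception. They asked whether every grid intersection graph of order dimension three has a representation stabbed by a line. We show that the answer is no. There are such graphs on $n$ vertices for which every representation needs $\Omega(\sqrt n)$ stabbing lines. The same bound holds for monotone curves, and for curves it is tight. We also give a non-stabbable example made of unit segments and parallel rays, prove that recognizing three-dimensional grid intersection graphs is NP-complete, and exhibit a chordal bipartite grid intersection graph of dimension four.

## 1. Introduction

A *grid intersection graph* (GIG) is the intersection graph of closed horizontal and vertical segments in which parallel segments are disjoint. It is *stabbable* (a StabGIG) if, in some representation, one line meets all the segments. A *unit GIG* has a representation by segments of equal length. A *SegRay graph* has a representation by horizontal segments and downward rays.

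A bipartite graph $G=(A,B;E)$ defines a poset in which $a<b$ exactly when $a\in A$, $b\in B$ and $ab\in E$. The *dimension* $\dim G$ is the least $d$ such that this poset embeds in $\mathbb R^d$ with the coordinatewise order. The class *3-dim GIG* consists of the GIGs of dimension at most three.

### Previous results

Chaplick, Felsner, Hoffmann and Wiechert [3] showed that every GIG has dimension at most four, and they established a hierarchy of subclasses of GIG. They constructed non-stabbable GIGs, including SegRay graphs, and observed that a StabGIG can have dimension four. The one relation left open in their diagram is

$$\text{3-dim GIG}\overset{?}{\subseteq}\text{StabGIG}.$$

They report looking for a counterexample, without success, among the SegRay graphs that their Lemma 1 shows to be three-dimensional.

Rusu [11] found a non-stabbable chordal bipartite GIG but could not determine its dimension. She restated the question above and asked whether a chordal bipartite GIG can have dimension four.

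Recognition has since been shown to be NP-complete for Stick graphs and bipartite hook graphs [12] and for StabGIG [5]. Recognition of 3-dim GIG is listed as open in [3] and [12]. To my knowledge, these three questions have remained open.

### New results

A curve is *monotone* if both coordinates are weakly monotone along it. For a GIG $G$, let $\operatorname{stab}(G)$ be the least number of monotone curves that together meet all segments, minimized over all GIG representations of $G$. Every line is monotone, so a StabGIG has $\operatorname{stab}(G)=1$.

**Theorem 1.** For every $m$ there is a GIG $G_m$ of dimension three with $O(m^2)$ vertices and $\operatorname{stab}(G_m)\ge m$. It has girth six, maximum degree twelve, and blocks of bounded size. On the other hand, every $n$-vertex GIG satisfies $\operatorname{stab}(G)\le2\sqrt n$.

So 3-dim GIG and StabGIG are incomparable, which completes the hierarchy of [3]. Moreover, the maximum of $\operatorname{stab}$ over graphs with at most $n$ vertices is $\Theta(\sqrt n)$, both in 3-dim GIG and in all of GIG.

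A different argument gives a counterexample inside the class tried in [3].

**Theorem 2.** Some intersection graph of equal-length horizontal segments and downward rays is not a StabGIG. This graph is a SegRay graph and a unit GIG, and it has dimension at most three.

The other two questions have the following answers.

**Theorem 3.** Recognizing 3-dim GIG is NP-complete.

**Proposition 4.** There is a chordal bipartite GIG on 40 vertices of dimension four.

Several tools come from earlier work. Homothetic triangles certify dimension three in [3, 7]. Surrounding cycles and paths are used to control crossings in, for example, [10]. The proof of Theorem 2 combines the four-point condition familiar from max point-tolerance graphs [2] with the idea of lexicographic Ramsey theory [8]. Theorem 3 uses the reduction of Chakraborty and Gajjar [4], and the new step there is the three-dimensional embedding.

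## 2. Two lemmas

A *model* of $G=(A,B;E)$ is a map $\varphi:A\cup B\to\mathbb R^3$ such that, for $a\in A$ and $b\in B$,

$$ab\in E\iff\varphi(a)\le\varphi(b).$$

We write $\vee$ for the coordinatewise maximum.

**Lemma 5.** If $G$ has minimum degree at least two and no 4-cycle, then every model of $G$ is an order embedding. In particular, if such a graph has a model, then $\dim G\le3$.

*Proof.* If two vertices of the same class had comparable images, their neighbourhoods would be nested, which gives a 4-cycle. If $\varphi(b)\le\varphi(a)$ with $b\in B$ and $a\in A$, take a neighbour $a'\ne a$ of $b$. Then $\varphi(a')\le\varphi(a)$, which we have just excluded. ∎

Let $b$ be a vertex of degree two with neighbours $p,q$. To *stretch* $b$ is to replace the path $p,b,q$ by a path $p,b',r,b'',q$.

**Lemma 6.**

(a) Stretching preserves being a GIG.

(b) If $G$ has minimum degree at least two and no 4-cycle, then stretching a vertex $b\in B$ preserves the existence of a model.

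*Proof.* (a) Extend all segments slightly, so that all intersections are proper crossings. Trim $b$ to the part between $p$ and $q$, and cut it at its midpoint. Shift one half slightly in the perpendicular direction, and join the halves by a short segment.

(b) By Lemma 5, $\varphi(p)$ and $\varphi(q)$ are incomparable. Say $\varphi_1(p)>\varphi_1(q)$ and $\varphi_2(q)>\varphi_2(p)$. Let $z=\varphi(p)\vee\varphi(q)$, so that $z\le\varphi(b)$. Take $\varepsilon>0$ smaller than every positive difference of coordinates in the model, and put

$$\varphi(b')=z-\varepsilon e_2,\qquad \varphi(b'')=z-\varepsilon e_1,\qquad \varphi(r)=z-\varepsilon e_1-\varepsilon e_2 .$$

The elements of $A\cup\{r\}$ below $b'$ are exactly $p,r$, and those below $b''$ are exactly $q,r$. If $\varphi(r)\le\varphi(c)$ for some $c\in B\setminus\{b\}$, then $z\le\varphi(c)$ by the choice of $\varepsilon$. Then $p,b,q,c$ would be a 4-cycle. ∎

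## 3. Proof of Theorem 1

For the upper bound, choose one point on each segment of any representation. By the Erdős–Szekeres theorem [6], among any $k$ points at least $\sqrt k$ lie on a monotone curve. Remove these points and repeat. Since $1+2\sqrt{k-\sqrt k}\le2\sqrt k$, induction shows that $2\sqrt n$ curves suffice.

For the lower bound, we build a gadget with three regions whose relative positions are forced in every representation. We then nest copies of this gadget.

### 3.1 The construction

The *core* is the 14-vertex graph formed by the three hexagons

$$Q_a=(h,u,a_1,a_2,a_3,a_4),\quad Q_b=(h,v,b_1,b_2,b_3,b_4),\quad Q_c=(h,u,c_1,c_2,c_3,v).$$

All three are induced. Let $W=w_1\cdots w_{30}$ be the following cyclic word.

| positions | letters |
|---|---|
| 1–10 | $h,\ u,\ a_1,\ u,\ a_1,\ a_2,\ a_3,\ a_4,\ h,\ a_4$ |
| 11–20 | $h,\ u,\ c_1,\ u,\ c_1,\ c_2,\ c_3,\ v,\ c_3,\ v$ |
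| 21–30 | $h,\ b_4,\ h,\ b_4,\ b_3,\ b_2,\ b_1,\ v,\ b_1,\ v$ |

A *link* is an edge that will later be replaced by a path. A *gadget* consists of the core together with:

- a *frame*, which is a cycle of links on new vertices $f_1,\dots,f_{30}$;
- thirty *spokes*, which are the links $f_iw_i$;
- three new vertices $r_a,r_b,r_c$, called *ports*;
- three *ears*, which are the two-link paths $h\,r_a\,a_2$, $h\,r_b\,b_2$ and $h\,r_c\,c_2$.

To *attach* a gadget at a port, we join its vertex $f_1$ to that port by a link. A *tower* is a sequence of $m$ gadgets in which each gadget after the first is attached at the port $r_c$ of its predecessor.

Start with one tower, the *main tower*. At each of its $2m$ ports of type $r_a$ or $r_b$, attach the first gadget of a new tower. Call the result $S_m$. It contains $m+2m^2$ gadgets.

An *expansion* of $S_m$ is obtained by replacing every link with a path of length at least three. Every expansion has minimum degree two, maximum degree twelve and girth six. Links between different gadgets become paths of bridges.

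### 3.2 Some expansion is a three-dimensional GIG

**Lemma 7.** There is a constant $L$, independent of $m$, such that some expansion of $S_m$ with all path lengths at most $L$ belongs to 3-dim GIG.

*Proof.* We draw the core twice, once with segments and once with triangles.

For the second drawing, work in the plane $\Pi=\{z\in\mathbb R^3:z_1+z_2+z_3=100\}$. If the coordinates of $p$ sum to less than 100, define the *up-triangle* $\Delta p=\{z\in\Pi:z\ge p\}$. If those of $q$ sum to more than 100, define the *down-triangle* $\nabla q=\{z\in\Pi:z\le q\}$. The segment from $p$ to $q$ crosses $\Pi$, so

$$\Delta p\cap\nabla q\ne\emptyset\iff p\le q. \tag{1}$$

Thus any bipartite intersection graph of up-triangles against down-triangles has a model.

The two drawings are as follows.

| vertex | segment | triangle |
|---|---|---|
| $h$ | $[-8,8]\times\{0\}$ | $\Delta(0,0,0)$ |
| $u$ | $\{-3\}\times[-4,4]$ | $\nabla(85,30,30)$ |
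| $a_1$ | $[-5,-2]\times\{-2\}$ | $\Delta(79,-12,24)$ |
| $a_2$ | $\{-5\}\times[-3,-2]$ | $\nabla(97,-11,25)$ |
| $a_3$ | $[-7,-5]\times\{-3\}$ | $\Delta(96,-12,5)$ |
| $a_4$ | $\{-7\}\times[-3,1]$ | $\nabla(97,6,6)$ |
| $c_1$ | $[-4,0]\times\{2\}$ | $\Delta(79,24,-12)$ |
| $c_2$ | $\{0\}\times[2,3]$ | $\nabla(80,80,-11)$ |
| $c_3$ | $[0,4]\times\{3\}$ | $\Delta(24,79,-12)$ |

The shapes of $v,b_1,\dots,b_4$ are the mirror images of those of $u,a_1,\dots,a_4$. The reflection is $x\mapsto-x$ for segments and $z_1\leftrightarrow z_2$ for triangles.

In both drawings the intersection graph is exactly the core. For triangles of opposite types, this follows from (1). Any two up-triangles are disjoint, because the coordinatewise maximum of their vectors has sum greater than 100. Any two down-triangles are disjoint, because the coordinatewise minimum has sum less than 100.

*In both drawings, a walk around the outer boundary reads the word $W$.* For the segments, start at the middle of the underside of $h$ and walk to the left. For the triangles, start at the corner $(0,0,100)$ of $h$ and walk along $z_2=0$. The walk passes from $w_i$ to $w_{i+1}$, for $i=1,\dots,15$, at the points

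$$\begin{gathered}
(70,0,30),\ (79,-9,30),\ (82,-12,30),\ (85,-12,27),\ (87,-12,25),\\
(97,-12,15),\ (97,-2,5),\ (97,0,3),\ (97,3,0),\ (94,6,0),\\
(85,15,0),\ (85,24,-9),\ (85,27,-12),\ (82,30,-12),\ (80,32,-12).
\end{gathered}$$

It then reaches the corner $(80,80,-60)$ of $c_2$ and returns along the mirror image.

*In both drawings, $h$ can be joined to $a_2$, $b_2$ and $c_2$ by disjoint arcs through bounded regions of the complement.* For the segments, use the three bounded faces. For the triangles, use the straight segment from $(90,0,10)$ to $(90,-11,21)$, its mirror image, and the straight segment from $(50,50,0)$ to $(55.5,55.5,-11)$.

These two facts let us extend each drawing to a whole gadget. The frame surrounds the core, the spokes lie between the frame and the core, and the ears lie in the bounded regions. Represent the ports and frame vertices by small horizontal segments or small up-triangles, respectively. Represent the links by pairwise disjoint polygonal arcs, each of which meets the shapes only at its two ends.

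Near each port, reserve a small empty closed disc. Place a homothetic copy of the gadget drawing inside this disc, and join the port to the copy's vertex $f_1$ by an arc. Use the same three homotheties and the same three connecting arcs at every level, keeping only the gadgets that belong to $S_m$. This gives a drawing of $S_m$.

Up to homothety, this drawing contains a number of different arcs that is bounded independently of $m$. Relative to its scale, each arc has a fixed positive clearance from all other arcs and all non-incident shapes. We replace each arc by a path of shapes lying within a third of that clearance.

- *Segments.* Approximate the arc by a simple axis-parallel polygonal path that meets its two end shapes perpendicularly. Its sides form an induced path between the end shapes.
- *Triangles.* Choose closely spaced points along the arc, including its ends. Centre a tiny up-triangle and a tiny down-triangle at each point, so that each triangle contains the neighbouring centres. In the resulting bipartite intersection graph, keep a shortest path between the two end shapes. This path is induced.

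By using enough bends and small enough triangles, we make all these paths have length at least three. By treating homothetic arcs in the same way, we keep their lengths bounded independently of $m$.

We now have one expansion that is a GIG and one that has a model. Horizontal segments correspond to up-triangles, so the two lengths obtained for each link have the same parity. Lemma 6 lets us increase the shorter length until the two agree. The resulting expansion is a GIG with a model, and Lemma 5 completes the proof. ∎

Let $G_m$ be this expansion. It has $O(m^2)$ vertices and blocks of bounded size. Its dimension is exactly three, since an induced 6-cycle already has dimension three.

### 3.3 What every representation of a gadget looks like

Fix an arbitrary GIG representation of $G_m$, and identify vertices with their segments.

The *trace* of an induced path or cycle is the polygonal curve through the intersection points of consecutive segments. The trace of an induced cycle is a simple axis-parallel polygon. Each segment of the cycle meets this polygon in exactly one side.

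For a given gadget, let $R_a,R_b,R_c$ be the open interiors of the traces of $Q_a,Q_b,Q_c$.

Two sets form an *ascending pair* if every point of one lies strictly southwest of every point of the other. They form a *descending pair* if the same holds with northwest in place of southwest.

**Lemma 8.** For every gadget:

1. For $j\in\{a,b,c\}$, the port $r_j$ and everything attached at it lie in $R_j$.
2. One of $R_a,R_b$ forms an ascending pair with $R_c$, and the other forms a descending pair with $R_c$.

*Proof.* We repeatedly use the following consequence of the Jordan curve theorem.

> (J) Two arcs on the same side of a Jordan curve must meet if their four endpoints are distinct and alternate along the curve.

Let $J$ be the trace of the frame. Take the trace of the $i$th spoke and, if necessary, extend it along $f_i$ until it reaches $J$. This gives an arc $\sigma_i$ from $J$ to a point $\omega_i\in w_i$.

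The arcs $\sigma_i$ are pairwise disjoint, and their ends occur on $J$ in cyclic order. The arc $\sigma_i$ meets the core only at $\omega_i$, and $\omega_i$ lies on no core segment other than $w_i$. Since the core is connected, the core and all these arcs lie on one side of $J$.

*Step 1: forced crossings.* Call a core edge $xy$ *pinned* if $W$ contains $x,y,x,y$ as a cyclic subsequence. The following edges are pinned.

| edge | positions | edge | positions |
|---|---|---|---|
| $hu$ | 1, 2, 9, 12 | $hv$ | 1, 18, 21, 28 |
| $ua_1$ | 2–5 | $vb_1$ | 27–30 |
| $ha_4$ | 8–11 | $hb_4$ | 21–24 |
| $uc_1$ | 12–15 | $vc_3$ | 17–20 |

Let $xy$ be pinned. Join the two corresponding arcs ending on $x$ along $x$, and join the two ending on $y$ along $y$. By (J), the two resulting arcs meet. They can meet only at $x\cap y$. Hence each of $x$ and $y$ carries a point $\omega_i$ on each side of $x\cap y$.

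Next, join $\sigma_3$ to $\sigma_{13}$ along $a_1,u,c_1$, and join $\sigma_8$ to $\sigma_{18}$ along $a_4,h,v$. These arcs meet by (J), and they can meet only at $u\cap h$. Therefore

$$u\cap h\text{ lies between }u\cap a_1\text{ and }u\cap c_1,\text{ and between }h\cap a_4\text{ and }h\cap v. \tag{2}$$

The positions 12, 17, 22, 27 give, in the same way,

$$v\cap h\text{ lies between }v\cap b_1\text{ and }v\cap c_3,\text{ and between }h\cap b_4\text{ and }h\cap u. \tag{3}$$

*Step 2: pinned corners are convex.* Let $P$ be the trace of one of the three hexagons, and let $xy$ be a pinned edge of that hexagon. By Step 1, the segment $x$ continues beyond the corner $x\cap y$ to some point $\omega_i$.

This continuation, with the corner removed, forms a connected set together with $\sigma_i$ and $J$, and this set is disjoint from $P$. It lies outside $P$ if the corner is convex, and inside $P$ if the corner is reflex. Since $J$ is the same for all corners, all pinned corners of $P$ are of the same kind.

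A simple axis-parallel hexagon has exactly one reflex corner, whereas $P$ has at least three pinned corners. So all pinned corners are convex, and $J$ lies outside $P$.

*Step 3: the ear lies inside.* Write the hexagon as $(h,x,x',y,z',z)$. Its ear joins $h$ to $y$, and both $hx$ and $hz$ are pinned.

Choose a point $\omega_i\in x$ on the same side of $x\cap h$ as $x\cap x'$. Extend $\sigma_i$ along $x$, if necessary, until it reaches $P$. The extended arc avoids $h$. Do the same for $z$, and connect the two arcs along $J$. We obtain an arc $\gamma$ outside $P$, with ends on the sides of $P$ belonging to $x$ and $z$. It is disjoint from $h$, from $y$, and from all segments of the ear.

Now extend the trace of the ear along $h$ and $y$, if necessary, until it reaches $P$. This gives an arc $\eta$ that meets $P$ only at its ends. The arcs $\eta$ and $\gamma$ are disjoint, and their ends alternate on $P$. By (J), $\eta$ runs inside $P$.

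The port and everything attached at it form a connected set that meets $\eta$ and avoids $P$. This set therefore lies inside $P$, which proves assertion 1.

*Step 4: quadrants.* An axis-parallel hexagon with three consecutive convex corners lies in the quadrant spanned by its two sides at the middle corner. Indeed, the three turns have the same direction, so five consecutive vertices lie in this closed quadrant. The sixth vertex shares one coordinate with each of its neighbours, so it lies there too.

By Step 2, this observation applies to $Q_a$ and $Q_c$ at $u\cap h$. By (2), the two quadrants are opposite. Likewise, by (3), $R_b$ and $R_c$ lie in opposite quadrants at $v\cap h$.

The two quadrants containing $R_c$ are on the same side of $h$, and they open towards each other along $h$. So one is of northeast or southwest type, and the other is of northwest or southeast type. This proves assertion 2. ∎

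### 3.4 Counting curves

Consider any tower. In its $i$th gadget, let $I_i$ be the region that forms an ascending pair with $R_c$, and let $D_i$ be the region that forms a descending pair with $R_c$. All regions of later gadgets of the tower lie inside this $R_c$. Hence any two of $I_1,\dots,I_m$ form an ascending pair, and any two of $D_1,\dots,D_m$ form a descending pair.

Take the regions $I_1,\dots,I_m$ of the main tower. Each $I_i$ contains a further tower. From that tower, take the port segments $r_{i1},\dots,r_{im}$ lying in its regions $D_1,\dots,D_m$. Then:

- $r_{ij}$ and $r_{i'j'}$ form an ascending pair whenever $i\ne i'$;
- $r_{ij}$ and $r_{ij'}$ form a descending pair whenever $j\ne j'$.

An increasing curve meets at most one segment $r_{ij}$ for each $i$. A decreasing curve meets segments $r_{ij}$ for at most one value of $i$. So every monotone curve meets at most $m$ of these $m^2$ segments. The representation was arbitrary, and therefore $\operatorname{stab}(G_m)\ge m$. This proves Theorem 1. ∎

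## 4. Proof of Theorem 2

### 4.1 The graph

The graph $H_N$ has four layers $X_i=\{(i,s,t):s,t\in\{1,\dots,N\}\}$, for $i=0,1,2,3$. Regard $s$ and $t$ as coordinate functions, and put $t_i=(-1)^it$. Edges join only consecutive layers. For $x\in X_i$ and $y\in X_{i+1}$,

$$xy\in E\iff s(x)\ge s(y)\ \text{ and }\ t_i(x)\ge t_i(y). \tag{4}$$

The graph is connected. Indeed, $(0,N,N)$ is adjacent to all of $X_1$, and vertices with equal coordinates in consecutive layers are adjacent.

For even $i$, represent $(i,s,t)$ by the downward ray starting at $(i+s/N,\,t)$. For odd $i$, represent it by the horizontal segment of length two centred at that point. Perpendicular objects then meet exactly according to (4). Extend all objects by the same small amount, and translate each by a much smaller generic vector. Parallel objects become disjoint, and we obtain a SegRay representation with segments of equal length.

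Cutting the rays to a common large length and rescaling the axes shows that $H_N$ is a unit GIG.

Map the ray starting at $(x,y)$ to $(x,-x,-y)$, and the segment $[l,r]\times\{y\}$ to $(r,-l,-y)$. This is a model. The first two coordinates show that the rays form an antichain, that the segments form an antichain, and that no segment lies below a ray. Hence $\dim H_N\le3$, as also follows from [3, Lemma 1].

### 4.2 A homogeneous order

Suppose that $H_N$ is stabbable for a very large $N$. A horizontal or vertical stabbing line would force the graph to be a forest of stars, which it is not. After reflecting, rescaling and translating the axes, we may therefore assume that the line is $y=x$.

Each segment $p$ meets this line in a point $(\tau_p,\tau_p)$, and it projects onto its parallel axis as an interval $I_p\ni\tau_p$. Perpendicular segments $p,q$ meet exactly when $\tau_p\in I_q$ and $\tau_q\in I_p$. By connectivity, vertices in consecutive layers are perpendicular.

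Order the vertices by $\tau$, breaking ties arbitrarily. The resulting order $\prec$ has the following property.

> $(*)$ If $a\prec b\prec c\prec d$, both $ac$ and $bd$ are edges, and $b,c$ lie in consecutive layers, then $bc$ is an edge.

Indeed, $\tau_b\in[\tau_a,\tau_c]\subseteq I_c$ and $\tau_c\in[\tau_b,\tau_d]\subseteq I_b$. The reverse order also satisfies $(*)$.

We use the product Ramsey theorem [9]: for any $k$ and any number of colours, if $N$ is large enough, then every colouring of $\binom{[N]}2\times\binom{[N]}2$ is constant on $\binom S2\times\binom T2$ for some $k$-element sets $S,T$.

Colour $(\{s<s'\},\{t<t'\})$ by the relative order of the 16 vertices with these coordinates, and take $k=4$. On the resulting subgrid, the comparison of two vertices depends only on their layers and on the signs of their two coordinate differences. This includes the case of a zero difference, because a middle element of $S$ or $T$ occurs as both the smaller and the larger member of a pair.

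Use this comparison rule, together with (4), on $\{0,1,2,3\}\times\mathbb Q^2$. Any four vertices can be copied into the subgrid with their layers and coordinate comparisons preserved. So the rule defines a linear order satisfying $(*)$. This order is invariant under simultaneous translations and positive scalings of all layers. From now on, $X_i$ denotes the infinite layer.

### 4.3 The contradiction

Say that a set is *sorted by* a function $\pi$ if $\pi(x)<\pi(y)$ implies $x\prec y$ on that set. Write $X_i\prec X_j$ if all of $X_i$ precedes all of $X_j$. Two layers are *separated* if one precedes the other in this sense.

**Claim 1.** Each $X_i$ is sorted by some $\pi_i\in\{\pm s,\pm t\}$.

*Proof.* The set of vectors $d$ with $(i,0)\prec(i,d)$ is closed under addition. It contains exactly one of each pair of opposite open quadrants. It therefore contains two adjacent open quadrants, and hence the open half-plane they generate. ∎

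**Claim 2.** If distinct layers $X_i,X_j$ are not separated, then $\pi_i=\pi_j$, and this function sorts $X_i\cup X_j$.

*Proof.* Let $o=(j,0,0)$. By translation invariance, there are $x^-,x^+\in X_i$ with $x^-\prec o\prec x^+$. Suppose $x\in X_i$ has $\pi_i(x)<0$. A large positive multiple of $x$ precedes $x^-$, so $x\prec o$ by scaling invariance. Similarly, $\pi_i(x)>0$ implies $o\prec x$.

By translation, $\pi_i$ sorts the union. The same holds for $\pi_j$, and so the two functions are equal. ∎

**Claim 3.** Consecutive layers are separated.

*Proof.* Otherwise $X_i\cup X_{i+1}$ is sorted by one function $\pi$. Reversing the order if necessary, assume that $\pi=-f$, where $\{f,g\}=\{s,t_i\}$. Choose $a,b\in X_i$ and $c,d\in X_{i+1}$ whose $(f,g)$-coordinates are

$$a=(3,3),\qquad b=(2,1),\qquad c=(1,2),\qquad d=(0,0).$$

Then $a\prec b\prec c\prec d$, the pairs $ac$ and $bd$ are edges, and $bc$ is not. This contradicts $(*)$. ∎

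Put $\delta_i=1$ if $X_i\prec X_{i+1}$, and $\delta_i=-1$ otherwise.

**Claim 4.** $\{\pi_i,\pi_{i+1}\}=\{\delta_is,\ \delta_it_i\}$.

*Proof.* By reversal, assume $\delta_i=1$. If the claim fails, we can write $\{f,g\}=\{s,t_i\}$ so that neither $\pi_i$ nor $\pi_{i+1}$ equals $f$. Take $b\in X_i$ and $c\in X_{i+1}$ with $f(b)<f(c)$ and $g(b)>g(c)$. These vertices are not adjacent.

The vertex $c$ has a neighbour $a\in X_i$ with $a\prec b$. If $\pi_i=g$, give $a$ the coordinates of $c$. If $\pi_i\in\{-f,-g\}$, make $f(a)$ and $g(a)$ very large.

The vertex $b$ has a neighbour $d\in X_{i+1}$ with $c\prec d$. If $\pi_{i+1}=g$, give $d$ the coordinates of $b$. Otherwise make $f(d)$ and $g(d)$ very negative. The vertices $a,b,c,d$ contradict $(*)$. ∎

By Claim 4, some $i\in\{1,2\}$ has $\pi_i=\pm t$. Then $\delta_{i-1}t_{i-1}=\pi_i=\delta_it_i$, so $\delta_{i-1}=-\delta_i$. Thus $X_{i-1}$ and $X_{i+1}$ lie on the same side of $X_i$.

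Moreover, $\pi_{i-1}=\delta_{i-1}s$ differs from $\pi_{i+1}=\delta_is$. By Claim 2, these two layers are separated. After reversing the order if necessary, we have

$$X_j\prec X_k\prec X_i,\qquad \{j,k\}=\{i-1,i+1\}.$$

Fix $b\in X_k$. Choose two distinct $t$-values, each satisfying the $t$-inequality in (4) for adjacency to $b$. Since $\pi_i=\pm t$, we can assign them to $c,d\in X_i$ so that $c\prec d$ regardless of the $s$-coordinates. Put $s(d)=s(b)$, and choose $s(c)$ so that $c$ is not adjacent to $b$. Finally, let $a\in X_j$ have the coordinates of $c$.

Then $a\prec b\prec c\prec d$, the pairs $ac$ and $bd$ are edges, and $bc$ is not. This contradicts $(*)$ and proves Theorem 2. ∎

## 5. Proof of Theorem 3

The problem is in NP. A certificate consists of a representation with coordinates replaced by their ranks, together with three linear extensions.

A *front-line drawing* of a planar graph $P$ is a plane drawing together with a simple arc that contains all vertices and is otherwise disjoint from the drawing. Auer and Gleißner [1] proved that deciding whether such a drawing exists is NP-hard; see also [4, Section 2]. Isolated vertices do not affect the answer, so we assume there are none.

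Following [4], form $G(P)$ by subdividing every edge five times and adding a vertex $h$ adjacent to all original vertices. We show that $G(P)$ belongs to 3-dim GIG exactly when $P$ has a front-line drawing.

Suppose first that $G(P)$ is a GIG. Take the traces of the subdivided edges, and contract the segment of each original vertex to a point. This gives a front-line drawing, with $h$ as the arc.

Conversely, take a front-line drawing with vertices $v_1,\dots,v_n$ in order along the arc. Cut the sphere open along the arc, so that the edges become non-crossing chords of a disc. Separate their endpoints slightly. We can then assign to each edge $e$ two non-integers $s_e<t_e$ with these properties:

- an end at $v_i$ has absolute value in $(i-1,i)$, and its sign records the side of the arc;
- all these numbers are distinct, and any two intervals $[s_e,t_e]$ are nested or disjoint;
- the lengths $\ell_e=t_e-s_e$ are distinct.

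In particular,

$$\text{if }e\ne f\text{ and an end of }e\text{ lies in }[s_f,t_f],\text{ then }\ell_e<\ell_f. \tag{5}$$

**A GIG representation.** Let $h=[0,n+1]\times\{0\}$, and consider an edge $e=v_iv_j$.

If its two ends have the same sign, draw a horizontal segment from $x=i$ to $x=j$ at height $\pm\ell_e$, according to that sign. If the signs differ, draw two horizontal segments from $x=-\ell_e$ to $x=i$ and to $x=j$, at the respective heights $\pm\ell_e$. Join these two by a vertical segment at $x=-\ell_e$.

Represent $v_i$ by the shortest vertical segment containing $(i,0)$ and the ends of its edges. By (5), there are no unwanted intersections. Lemma 6(a) supplies the remaining subdivision vertices.

**A model.** Put $h\in A$ at $(0,0,-n)$ and $v_i\in B$ at $(i,i,1-i)$. For each end $\tau$ of an edge $e$, introduce a vertex of $A$ at

$$p_\tau=\begin{cases}(\tau,-\ell_e,-\tau)&\text{if }\tau>0,\\ (-\ell_e,|\tau|,-|\tau|)&\text{if }\tau<0.\end{cases}$$

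If $s_e$ and $t_e$ have the same sign, add a vertex of $B$ at $p_{s_e}\vee p_{t_e}$. Otherwise, add a vertex of $A$ at $r_e=(-\ell_e,-\ell_e,\ell_e)$, and two vertices of $B$ at $p_{s_e}\vee r_e$ and $p_{t_e}\vee r_e$.

We determine the elements of $A$ below each element of $B$. Up to exchanging the first two coordinates, there are three cases.

1. *The vertex $v_i$.* Below it lie exactly $h$ and the points $p_\tau$ with $i-1<|\tau|<i$.
2. *The point $(t_f,-\ell_f,-s_f)$, where $0<s_f<t_f$.* Neither $h$, nor any $r_e$, nor any $p_\tau$ with $\tau<0$ lies below it. For a positive end $\tau$ of $e$, the point $p_\tau$ lies below it exactly when $s_f\le\tau\le t_f$ and $\ell_e\ge\ell_f$. By (5), this means $e=f$.
3. *The point $(t_f,-\ell_f,\ell_f)$, where $s_f<0<t_f$.* Neither $h$ nor any $p_\tau$ with $\tau<0$ lies below it. For a positive end $\tau$ of $e$, the point $p_\tau$ lies below it exactly when $\tau\le t_f$ and $\ell_e\ge\ell_f$. Again this means $e=f$. Finally, $r_e$ lies below it exactly when $\ell_e=\ell_f$, that is, when $e=f$.

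This is a model of the version of $G(P)$ in which each edge is subdivided three or five times. That graph has minimum degree at least two and no 4-cycle. Lemmas 6(b) and 5 now give $\dim G(P)\le3$. ∎

## 6. Proof of Proposition 4

Take $K_{4,4}$ with classes $\{p_1,\dots,p_4\}$ and $\{q_1,\dots,q_4\}$. For each pair $i,j$, add a new path $p_i,b_{ij},a_{ij},q_j$. This graph has 40 vertices. The contribution here is the dimension bound; no novelty is claimed for the graph itself.

An induced cycle through a new vertex must be the 4-cycle $p_i,b_{ij},a_{ij},q_j$. All other induced cycles lie in $K_{4,4}$. So the graph is chordal bipartite. It is also a GIG: draw a $4\times4$ grid, and add two short segments forming a small corner beside each crossing.

Suppose that the poset embeds in $\mathbb R^3$, with the $p_i$ and $a_{ij}$ minimal. Identify vertices with their images. Let $\mu$ be the coordinatewise maximum of the $p_i$, and let $\nu$ be the coordinatewise minimum of the $q_j$. Then $\mu\le\nu$.

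For each of the three coordinates, mark one $p$-vertex that minimizes it and one $q$-vertex that maximizes it. Choose unmarked vertices $p_i$ and $q_j$.

The point $b_{ij}$ is smaller than $\mu$ in at least two coordinates. Otherwise it is at least $\mu$ in two coordinates. The marked minimizer of the remaining coordinate would then lie below $b_{ij}$, although $p_i$ is its only neighbour among the $p$-vertices.

Dually, $a_{ij}$ is larger than $\nu$ in at least two coordinates. Hence some coordinate $k$ satisfies

$$(b_{ij})_k<\mu_k\le\nu_k<(a_{ij})_k.$$

This contradicts $a_{ij}\le b_{ij}$. Every GIG has dimension at most four [3], so the dimension is exactly four. ∎

## References

1. C. Auer and A. Gleißner, Characterizations of deque and queue graphs, *Proceedings of WG 2011*.
2. D. Catanzaro, S. Chaplick, S. Felsner, B. V. Halldórsson, M. M. Halldórsson, T. Hixon and J. Stacho, Max point-tolerance graphs, *Discrete Applied Mathematics* 216 (2017).
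3. S. Chaplick, S. Felsner, U. Hoffmann and V. Wiechert, Grid intersection graphs and order dimension, *Order* 35 (2018), 363–391. arXiv:1512.02482.
4. D. Chakraborty and K. Gajjar, Finding geometric representations of apex graphs is NP-hard, arXiv:2104.09976.
5. D. Chakraborty, K. Gajjar and I. Rusu, Recognizing geometric intersection graphs stabbed by a line, arXiv:2209.01851.
6. P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Mathematica* 2 (1935).
7. S. Felsner, I. Mustață and M. Pergel, The complexity of the partial order dimension problem: closing the gap, arXiv:1501.01147.
8. P. C. Fishburn and R. L. Graham, Lexicographic Ramsey numbers, *Journal of Combinatorial Theory, Series A* 62 (1993).
9. R. L. Graham, B. L. Rothschild and J. H. Spencer, *Ramsey Theory*, 2nd edition, Wiley, 1990.
10. I. Mustață and M. Pergel, What makes the recognition problem hard for classes related to segment and string graphs?, arXiv:2201.08498.
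11. I. Rusu, Stick graphs: examples and counter-examples, arXiv:2007.10773.
12. I. Rusu, On the complexity of recognizing Stick, BipHook and Max Point-Tolerance graphs, arXiv:2205.09076.
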